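\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}

\title{The Kernel of the $\Ahat$-Genus in Rational Spin Bordism is Spanned by Fano Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~H\"ohn and P.~H\"ohn showed that the Spin manifolds of positive Ricci curvature span the kernel of the $\Ahat$-genus in $\Omega_*^{\Spin}\otimes\Q$. We give a shorter proof, which yields a little more: in degree $4m$ the kernel is the linear span of the Fano Spin complete intersections of $m$ hypersurfaces in $\CP^{3m}$. No products of manifolds are needed.

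A Pontryagin number of these complete intersections is a polynomial in the degrees of the hypersurfaces, and the leading form of the polynomial determines the Pontryagin number. If the polynomial vanishes at all Fano Spin multidegrees, then a single finite difference shows that its leading form is proportional to that of the $\Ahat$-genus.
\end{abstract}


\section{Introduction}

In his diploma thesis of 1991, G.~H\"ohn suggested that the $\Ahat$-genus is the only rational bordism obstruction to positive Ricci curvature on Spin manifolds. He also named the likely generators of its kernel: the complete intersections with $c_1>0$, which are Ricci-positive by Yau's theorem \cite[p.~57, fn.~4]{HoehnDiplom}. This was recently confirmed by G.~H\"ohn and P.~H\"ohn \cite{HH}, who quote the footnote and report an earlier computer verification by Dessai in a finite range of dimensions.

The proof in \cite{HH} determines the structure of $J/J^2$, where $J$ is the kernel. It constructs linear forms on this quotient from a square-zero deformation of the $\Ahat$-genus, evaluates them on intersections of quadrics, and finds the rank of the resulting matrix by interpolation in the number of quadrics. An induction using products then passes from $J/J^2$ to $J$.

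\smallskip
For weaker curvature conditions the corresponding statement is older. Gromov and Lawson \cite[Corollary~B]{GL} proved that a rational combination of Pontryagin numbers which vanishes on all Spin manifolds of positive scalar curvature is a multiple of $\Ahat$. Li \cite{Li} obtained the same conclusion for Ricci curvature that is nonnegative and nowhere zero. He used the generators $K3$, $\HP^2$, $\HP^3,\ldots$ of Atiyah and Hirzebruch \cite{AH}. The $K3$ factors are Ricci-flat, so that argument does not reach $\Ric>0$.

\smallskip
We keep the geometric input of \cite{HoehnDiplom,HH} and replace the algebra. As in \cite{AH,GL,Li}, we ask which Pontryagin numbers vanish on a given family of manifolds. In our family the number of equations is fixed and their degrees vary. The question then concerns one polynomial, and the ring structure of bordism plays no role.

\bigskip
Manifolds are smooth and closed throughout. We use the notation of \cite{HH}. Thus $R=\Omega_*^{\Spin}\otimes\Q$, and $J$ is the kernel of the graded ring homomorphism
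\[
\Ahat:R\longrightarrow\Q[u],\qquad \deg(u)=4,
\]
which sends a $4m$-manifold to its $\Ahat$-number times $u^m$. For $n>0$ we denote by $I_n^{\Spin,\Ric>0}\subset R_n$ the $\Q$-span of the Spin $n$-manifolds that carry a metric with $\Ric>0$. By convention $I_0^{\Spin,\Ric>0}=0$, and $I^{\Spin,\Ric>0}$ is the direct sum of these spaces.

For $d\in\Z^m$ write $|d|=|d_1|+\cdots+|d_m|$. If all $d_i$ are positive, let $X(d)\subset\CP^{3m}$ be a smooth complete intersection of hypersurfaces of degrees $d_1,\ldots,d_m$. It has real dimension $4m$. We shall see that it is Fano and Spin when $d$ belongs to
\[
D_m:=\bigl\{\,d\in\Z_{>0}^m \;:\; |d|\le 3m-1,\quad |d|\equiv 3m-1 \pmod 2\,\bigr\}.
\]

\begin{theorem}\label{thm:main}
The equality
\[
I_n^{\Spin,\Ric>0}=J_n
\]
holds for all $n\ge0$. Hence $I^{\Spin,\Ric>0}=J$, and this subspace is an ideal of $R$. Moreover, for $m\ge1$ the vector space $J_{4m}$ is spanned by the classes $[X(d)]$ with $d\in D_m$.
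\end{theorem}

The first two assertions are the main theorem of \cite{HH}. The last one shows that H\"ohn's complete intersections generate $J$ even as a vector space. The family in \cite{HH} is smaller, and it generates $J$ as a nonunital algebra.

The main step is Lemma~\ref{lem:difference}. Up to signs, $D_m$ consists of the endpoints, off the coordinate hyperplanes, of lattice walks with $3m-1$ steps. The polynomials we meet have degree $3m$, one more than the number of steps. However, a difference of two second differences is an operator of order two that takes only one step, and this makes up for the missing degree.

Reading off leading coefficients from values on a grid is a classical device, familiar for instance from Alon's Combinatorial Nullstellensatz \cite{Alon}. The $\Ahat$-genus of complete intersections was computed by Brooks \cite{Brooks}, and Wang, Yu and Wang \cite[Theorem~1.3]{WYW} found a recursion for it in the degrees. Our lemma goes in the opposite direction, deriving a relation in the degrees from vanishing alone. We use no result of these three papers or of \cite{HH}.


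\section{Geometric background}

We state the standard facts on which the proof rests.

\subsection{The theorems of Lichnerowicz and Yau}

\begin{proposition}[Lichnerowicz \cite{Lichnerowicz}]\label{prop:lich}
The $\Ahat$-genus vanishes on every Spin manifold with a metric of positive scalar curvature. In particular, $I^{\Spin,\Ric>0}\subseteq J$.
\end{proposition}

\begin{proposition}[Yau \cite{Yau}]\label{prop:yau}
Let $X$ be a compact K\"ahler manifold such that $c_1(X)$ is represented by a positive $(1,1)$-form. Then $X$ has a K\"ahler metric with $\Ric>0$.
\end{proposition}

\subsection{Pontryagin numbers}

It is convenient to work with the Pontryagin classes of the stable normal bundle,
\[
1+\bar p_1(M)+\bar p_2(M)+\cdots:=p(M)^{-1}\in H^*(M;\Q).
\]
Give the variable $z_k$ the weight $k$. For $f\in\Q[z_1,\ldots,z_m]$ homogeneous of weight $m$ and an oriented $4m$-manifold $M$, put
\[
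f[M]:=\bigl\langle f(\bar p_1(M),\ldots,\bar p_m(M)),[M]\bigr\rangle .
\]
Each $p_k$ is a polynomial of weight $k$ in the $\bar p_j$, so every rational combination of Pontryagin numbers has this form. The classical description of rational Spin bordism therefore reads as follows.

\begin{proposition}[\cite{Thom,ABP}]\label{prop:thom}
If $4\nmid n$, then $R_n=0$. For $m\ge 1$, every linear form on $R_{4m}$ is given by $[M]\mapsto f[M]$ for some $f$ of weight $m$.
\end{proposition}

Let $e_1,\ldots,e_m$ be the elementary symmetric polynomials in $t_1^2,\ldots,t_m^2$. They are algebraically independent, so $f$ is determined by the form
\[
f^*(t):=t_1\cdots t_m\,f(e_1,\ldots,e_m),
\]
which has degree $3m$.

The $\Ahat$-class is the multiplicative class of the series $(x/2)/\sinh(x/2)$ \cite{Hirzebruch}. In terms of the normal bundle it is the multiplicative class of the reciprocal series. Hence $\Ahat(M)=\alpha[M]\,u^m$, where $\alpha(e_1,\ldots,e_m)$ is the part of degree $2m$ of $\prod_{i=1}^m\sinh(t_i/2)/(t_i/2)$. Expanding the product gives
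\begin{equation}\label{eq:alpha}
\alpha^*(t)=4^{-m}\sum_{k\in K_m}\frac{t^k}{k!}.
\end{equation}
Here $K_m$ is the set of $m$-tuples $k$ of odd positive integers with $|k|=3m$, and we write $t^k=\prod t_i^{k_i}$ and $k!=\prod k_i!$.

\subsection{Complete intersections}

By Bertini's theorem \cite[II, Theorem~8.18]{Hartshorne}, a smooth complete intersection $X=X(d)\subset\CP^{3m}$ exists for every $d\in\Z_{>0}^m$. Let $g\in H^2(X;\Z)$ be the hyperplane class. The normal bundle of $X$ in $\CP^{3m}$ is $\bigoplus_i\mathcal O(d_i)$, and $T\CP^{3m}$ is stably isomorphic to $\mathcal O(1)^{\oplus(3m+1)}$. This gives the usual formulas
\begin{gather}
c_1(X)=(3m+1-|d|)\,g,\label{eq:c1}\\
p(X)^{-1}=(1+g^2)^{-3m-1}\prod_{i=1}^m(1+d_i^2g^2),
\qquad
\langle g^{2m},[X]\rangle=d_1\cdots d_m.\label{eq:p}
\end{gather}

\begin{proposition}\label{prop:fano}
For $d\in D_m$, the manifold $X(d)$ is Spin and Fano, and it has a metric with $\Ric>0$.
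\end{proposition}

\begin{proof}
The coefficient in \eqref{eq:c1} is even and positive. Evenness gives $w_2=0$. Positivity shows that $c_1$ is represented by a positive multiple of the Fubini--Study form, so Proposition~\ref{prop:yau} applies.
\end{proof}


\section{Proof of the theorem}

Fix $m\ge1$. We call a polynomial in $t_1,\ldots,t_m$ \emph{odd} if it is odd in each variable separately.

\subsection{Evaluation on complete intersections}

\begin{lemma}\label{lem:evaluation}
Let $f$ be homogeneous of weight $m$. There is an odd polynomial $F\in\Q[t_1,\ldots,t_m]$ of degree at most $3m$, whose part of degree $3m$ is $f^*$, such that
\[
f[X(d)]=F(d)\qquad\text{for all } d\in\Z_{>0}^m .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:p} we have $\bar p_k(X(d))=b_k(d)\,g^{2k}$, where $b_k$ is the sum of $e_k$ and a fixed linear combination of $e_{k-1},\ldots,e_1,1$. Take $F=t_1\cdots t_m\,f(b_1,\ldots,b_m)$.
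\end{proof}

\subsection{The difference argument and completion of the proof}

\begin{lemma}\label{lem:difference}
Let $F\in\Q[t_1,\ldots,t_m]$ be odd and of degree at most $3m$. If $F$ vanishes on $D_m$, then its part of degree $3m$ is a multiple of $\sum_{k\in K_m}t^k/k!$.
\end{lemma}

\begin{proof}
Let $\eps_1,\ldots,\eps_m$ be the standard basis of $\Z^m$, and let $w$ be any sum of exactly $3m-1$ of the vectors $\pm\eps_i$, repetitions allowed. Then $|w|\le 3m-1$ and $|w|\equiv 3m-1\pmod 2$. So either $w$ has a zero coordinate, or $(|w_1|,\ldots,|w_m|)\in D_m$. Since $F$ is odd, $F(w)=0$ in both cases.

Write $\partial_i=\partial/\partial t_i$. By Taylor's formula, $\exp(\pm\partial_i)$ acts on polynomials as the shift by $\pm\eps_i$. For $a\in\Z_{\ge0}^m$ with $|a|=3m-2$ and any indices $i$, $j$, consider the operator
\[
L=(\cosh\partial_i-\cosh\partial_j)\prod_{l=1}^m(\sinh\partial_l)^{a_l}.
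\]
It is a product of $3m-1$ factors, each a linear combination of such shifts. Hence $(LF)(0)$ is a linear combination of the values $F(w)$ above, and so it is zero. On the other hand,
\[
L=\tfrac12(\partial_i^2-\partial_j^2)\,\partial^a+\text{terms of order greater than }3m,
\]
and the terms of higher order annihilate $F$. We obtain an equality of constants
\begin{equation}\label{eq:wave}
\partial^{a+2\eps_i}F=\partial^{a+2\eps_j}F.
\end{equation}

As $F$ is odd, its part of degree $3m$ is $\sum_{k\in K_m}(\partial^kF)\,t^k/k!$. If $k\in K_m$ has an entry $k_i\ge3$ with $i\neq1$, then \eqref{eq:wave} with $a=k-2\eps_i$ and $j=1$ shows that $\partial^kF$ is unchanged when $k$ is replaced by $k-2\eps_i+2\eps_1$. Such replacements lead from any $k\in K_m$ to $(2m+1,1,\ldots,1)$. So $\partial^kF$ is the same for all $k\in K_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $J_0=0$, and $R_n=0$ for $4\nmid n$, so only the degrees $4m$ with $m\ge1$ need attention. Let $V\subset R_{4m}$ be the span of the classes $[X(d)]$, $d\in D_m$. Propositions~\ref{prop:fano} and~\ref{prop:lich} give
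\[
V\subseteq I_{4m}^{\Spin,\Ric>0}\subseteq J_{4m}.
\]
Take a linear form on $R_{4m}$ that vanishes on $V$, and write it as $[M]\mapsto f[M]$ by Proposition~\ref{prop:thom}. The polynomial $F$ of Lemma~\ref{lem:evaluation} vanishes on $D_m$. By Lemma~\ref{lem:difference} and \eqref{eq:alpha}, $f^*$ is a multiple of $\alpha^*$, and therefore $f$ is a multiple of $\alpha$. Thus every linear form vanishing on $V$ vanishes on $J_{4m}$. It follows that $J_{4m}\subseteq V$, and the three spaces coincide. Finally, $J$ is an ideal because it is the kernel of a ring homomorphism.
\end{proof}

As an illustration, for $m=2$ the form in Lemma~\ref{lem:difference} is
\[
\frac{t_1^5t_2}{5!}+\frac{t_1^3t_2^3}{3!\,3!}+\frac{t_1t_2^5}{5!}
=\frac{t_1t_2}{360}\,(3e_1^2+4e_2).
\]
It corresponds to $3\bar p_1^{\,2}+4\bar p_2=7p_1^2-4p_2$, the familiar numerator of the $\Ahat$-genus in dimension~$8$.


\end{document}
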